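\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathscr X}
\newcommand{\J}{\mathscr J}
\newcommand{\finCard}{\mathbf{finCard}}
\newcommand{\cmon}{\mathbf{cmon}}
\newcommand{\set}{\mathbf{set}}
\newcommand{\s}{\mathbin{;}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\sgn}{sgn}
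\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{Sector forms in tangent categories:\\ realization and comparison with de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruttwell and Lucyshyn-Wright proved that the sector forms on an object of a Cartesian tangent category constitute a symmetric cosimplicial commutative monoid. They asked whether the resulting cohomology is de Rham cohomology, and what it is for schemes.

We prove the converse of their theorem: every symmetric cosimplicial commutative monoid consists of sector forms. We then show that the map from the cohomology of alternating forms to sector cohomology has, in degree $n$, kernel killed by $(n-2)!$ and cokernel killed by $(n-1)!$, and that both numbers are optimal. For smooth manifolds, sector cohomology is de Rham cohomology. For an algebra of finite type over any ring, smooth or not, the two agree exactly when the module of K\"ahler differentials is a rational vector space. For smooth algebras with \'etale coordinates we compute sector cohomology in all degrees, in terms of de Rham cohomology and the infinite loop space $QS^1$.
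\end{abstract}

\tableofcontents

\section{Introduction}

A tangent category \cite{rosicky,CC} is a category with an endofunctor $T$ that behaves like the tangent bundle. Manifolds and schemes are both examples, so a cohomology theory defined from $T$ alone applies to both, and one would like to know what it computes in each case.

Cruttwell and Lucyshyn-Wright \cite{CL} constructed two such theories. They start from White's \emph{sector forms} \cite{white}, the multilinear maps from an iterated tangent bundle $T^nM$ to a coefficient object $E$. Their main theorem states that sector $n$-forms depend functorially on the finite set $n$. When $E$ has negatives this gives a cochain complex $\Psi_\bullet(M)$, in which the alternating, or \emph{singular}, forms make up a subcomplex $\Omega_\bullet(M)$. For a manifold, $\Omega_\bullet(M)$ is the de Rham complex. They left open whether the much larger complex $\Psi_\bullet(M)$ has the same cohomology, even for manifolds, and they asked what it gives in algebraic geometry \cite[\S\S 3, 10]{CL}.

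Since then, Blohmann \cite{blohmann} has developed a wedge product and a Cartan calculus for singular forms, which he calls differential cubical forms, and has compared them with the usual forms on affine schemes and elastic diffeological spaces. That work concerns the alternating subcomplex. We know of no earlier answer to the two questions about $\Psi_\bullet(M)$.

Our first result turns the main theorem of \cite{CL} into a characterization: every functor from finite cardinals to commutative monoids is a functor of sector forms (\ref{A}). The general comparison of $\Omega_\bullet$ with $\Psi_\bullet$ is therefore a question about such functors, and we answer it with optimal constants (\ref{B}). The discrepancy is always torsion, so it disappears for manifolds (\ref{C}). For schemes it does not. One nonzero tangent vector at one point of positive characteristic already produces sector cohomology in infinitely many degrees (\ref{D}). In the smooth case we identify the additional cohomology locally with that of a space whose homotopy groups are the stable homotopy groups of spheres (\ref{E}).

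Some of the methods have well-known antecedents. The comparison of alternating with arbitrary cochains goes back to Eilenberg \cite{eilenberg}, and Barr \cite{barr} studied it using symmetric simplicial objects. With rational coefficients, the method of averaging and acyclic models is classical, and it is all that the question for manifolds needs. For the cochains of a group, Staic \cite{staic} and Pirashvili \cite{pirashvili} obtained comparison theorems under hypotheses on the group or on the coefficients. What we add here is the exact universal exponents. The passage between finite sets and polynomials of weight $(1,\dots,1)$, used in sections \ref{sec:real} and \ref{sec:mf}, also underlies the Schur--Weyl duality of Sam, Snowden and Tosteson \cite{SST} in characteristic zero. Other debts are noted where they occur.

Section \ref{sec:prelim} recalls sector forms and expresses them in coordinates. Section \ref{sec:results} states the results and gives an example. The realization theorem is proved in section \ref{sec:real} and the general comparison in section \ref{sec:alt}. Sections \ref{sec:mf}, \ref{sec:alg} and \ref{sec:smooth} treat manifolds, arbitrary algebras and smooth algebras. Section \ref{sec:concl} records what remains undetermined.

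\section{Sector forms and their coordinates}\label{sec:prelim}

\subsection{Notation}

As in \cite{CL}, $f\s g$ means $f$ followed by $g$. Juxtaposed operators compose in the usual order. The category $\finCard$ has as objects the sets $n=\{1,\dots,n\}$, $n\geqslant0$, and as morphisms all maps. We write $\Sigma_n$ for the symmetric group, $\sigma_i$ for the transposition of $i$ and $i+1$, and $\delta_i:n\to n+1$ for the increasing injection that misses $i$.

A \textbf{symmetric cosimplicial} object is a functor $C$ on $\finCard$; we write $u_*$ for $C(u)$. A symmetric cosimplicial abelian group gives a complex $C_\bullet$ with
\[ \partial=\sum_{i=1}^{n+1}(-1)^{i-1}\delta_{i*}:C_n\to C_{n+1}. \]
An element $y\in C_n$ is \textbf{alternating} if $\sigma_{i*}y=-y$ for all $i$. These elements form a subcomplex $C^\alt_\bullet$ \cite[\S 8]{CL}. Rigs, base rings and algebras are commutative.

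\subsection{Sector forms}

We use the definitions of Cartesian tangent category and differential object in \cite[\S 2]{CL}. A differential object $E$ has a lift $\lambda:E\to TE$ and a principal projection $\hat p:TE\to E$, and it is \emph{subtractive} if it is a group. The vertical lift and canonical flip associate a transformation $T^u:T^{n'}\to T^n$ with each surjection $u:n\to n'$. Let $\alpha_j:n+1\to n$ send $1$ to $j$, and $i$ to $i-1$ for $i>1$.

\begin{definition}
A \textbf{sector $n$-form} on $M$ with values in $E$ is a map $\omega:T^nM\to E$ such that $T^{\alpha_j}M\s T\omega=\omega\s\lambda$ for $1\leqslant j\leqslant n$. We write $\Psi_n(M;E)$ for the commutative monoid of these.
\end{definition}

\begin{theorem}[Cruttwell and Lucyshyn-Wright {\cite[7.7, 9.25]{CL}}]\label{thm:CL}
There is a unique functor $\Psi(M;E):\finCard\to\cmon$, $n\mapsto\Psi_n(M;E)$, in which a surjection $u$ acts by $\omega\mapsto T^uM\s\omega$ and $\delta_1$ acts by $\omega\mapsto T\omega\s\hat p$. If $M$ is a smooth manifold and $E=\R$, its alternating subcomplex is isomorphic to the de Rham complex.
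\end{theorem}

For subtractive $E$ we write $\Psi_\bullet(M)$ for the associated complex and $\Omega_\bullet(M)$ for its alternating subcomplex.

\subsection{Coordinates}\label{sec:coord}

Let $W_n=\N[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$. For manifolds, for affine schemes, and for the category of section \ref{sec:real}, $T^nM$ is the object of $W_n$-points of $M$. Here $\epsilon_1$ belongs to the outermost $T$, and $T^u$ is induced by $\epsilon_j\mapsto\prod_{u(i)=j}\epsilon_i$.

For a function $a$ on $M$ and $B\subseteq n$, let $d_Ba$ be the function on $T^nM$ that gives the coefficient of $\prod_{i\in B}\epsilon_i$ in the value of $a$. We write $d_1a$, $d_{13}a$, and so on. Each $d_B$ is linear, and
\begin{equation}\label{leibniz}
d_\emptyset a=a,\qquad d_B1=0\quad(B\neq\emptyset),\qquad d_B(aa')=\sum_{B=B'\sqcup B''}d_{B'}a\;d_{B''}a'.
\end{equation}
For a finite family $a=(a_s)_{s\in S}$ and maps $g:n\to S$ and $f:S\to S'$, put
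\[ \mu_g(a)=\prod_{s\in S}d_{g^{-1}(s)}a_s,\qquad f_!a=\Bigl(\prod_{f(s)=t}a_s\Bigr)_{t\in S'}. \]
Give $d_Ba$ the multidegree in $\N^n$ that is the indicator function of $B$.

\begin{lemma}\label{lem:coord}
\begin{enumerate}[{\rm(i)}]
\item A polynomial in the $d_Ba$ is a sector $n$-form if and only if it has multidegree $(1,\dots,1)$. On an open subset of $\R^m$, every smooth sector form is a finite sum of forms $\mu_g(a)$.
\item For every $u:n\to n'$ we have $u_*\mu_g(a)=\sum_{u\s h=g}\mu_h(a)$.
\item For every $g':n\to S'$ we have $\mu_{g'}(f_!a)=\sum_{g\s f=g'}\mu_g(a)$.
\end{enumerate}
The statements about polynomials also hold with coefficients in any commutative monoid.
\end{lemma}

\begin{proof}
(i) The $j$th equation for a sector form says the following: multiplying each $d_Ba$ with $j\in B$ by a new square-zero element $\epsilon$ multiplies $\omega$ by $\epsilon$. If $\omega_r$ is the part of $\omega$ whose $j$th degree is $r$, this reads $\omega_0+\epsilon\omega_1=\epsilon\omega$, which is equivalent to $\omega=\omega_1$.

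The smooth case is due to White \cite{white}. There the same equation says that $\omega$ is linear in the coordinates $d_Bx_i$ with $j\in B$. Thus multiplying every $d_Bx_i$ by $t^{|B|}$ multiplies $\omega$ by $t^n$. Differentiating $n$ times at $t=0$ shows that $\omega$ is a polynomial in the $d_Bx_i$, $B\neq\emptyset$, with coefficients smooth in $x$.

(ii) The formula is stable under composition, so it suffices to treat surjections and $\delta_1$. For a surjection $u$, composing with $T^u$ sends $d_Ba$ to $d_{B'}a$ if $B=u^{-1}(B')$, and to $0$ if $B$ is not a preimage. The operation $\delta_{1*}$ shifts all indices up by one and, by the product rule, adjoins the index $1$ to each factor in turn. Both agree with the formula.

(iii) This is \eqref{leibniz}, iterated.
\end{proof}

For an algebra $A$ over a ring $k$, let $\Psi(A)$ denote the sector forms on the affine $k$-scheme $\Spec A$ with values in the affine line. The coordinate ring of $T^n\Spec A$ is generated by the $d_Ba$, subject to $k$-linearity and \eqref{leibniz}. So $\Psi_n(A)$ is its part of multidegree $(1,\dots,1)$, and is spanned by the $\mu_g(a)$. Since each $d_i$ is a derivation, there is a map from K\"ahler forms
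\[ \theta:\Omega^n_{A/k}\to\Psi_n(A),\qquad a_0\,da_1\cdots da_n\mapsto a_0\det(d_ia_j)_{1\leqslant i,j\leqslant n}. \]
It lands in the alternating elements, and we check in \ref{sec:kahler} that it is a map of complexes. We write $H^*_\dR(A/k)$ for the cohomology of $\Omega^\bullet_{A/k}$.

\section{Statement of the results, with an example}\label{sec:results}

The first theorem is the converse of \ref{thm:CL}. One category and one object suffice, and only the coefficients vary.

\begin{theorem}\label{A}
There are a Cartesian tangent category $\X$ and an object $M$ of $\X$ with the following property. Every symmetric cosimplicial commutative monoid $C$ determines a differential object $E_C$ of $\X$ and an isomorphism
\[ \Psi(M;E_C)\cong C, \]
natural in $C$. If $C$ takes values in abelian groups, then $E_C$ is subtractive.
\end{theorem}

\begin{theorem}\label{B}
Let $M$ be an object and $E$ a subtractive differential object of a Cartesian tangent category. Let $\chi^n:H^n\Omega_\bullet(M)\to H^n\Psi_\bullet(M)$ be induced by the inclusion.
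\begin{enumerate}[{\rm(i)}]
\item The map $\chi^n$ is bijective for $n\leqslant2$. For $n\geqslant2$ its kernel is killed by $(n-2)!$ and its cokernel by $(n-1)!$.
\item For every $d\geqslant0$ there is an example with $dE=0$ in which, for all $n\geqslant2$, the kernel has exponent exactly $\gcd(d,(n-2)!)$ and the cokernel has exponent exactly $\gcd(d,(n-1)!)$.
\end{enumerate}
\end{theorem}

The case $d=0$ shows that the constants in (i) are optimal. If $p$ is a prime and all smaller primes are invertible on $E$, then (i) shows that $\chi^n$ is bijective for $n\leqslant p$ and injective for $n=p+1$. The case $d=p$ shows that neither surjectivity nor injectivity holds in general in any further degree.

\begin{theorem}\label{C}
Consider real-valued sector forms on smooth manifolds.
\begin{enumerate}[{\rm(i)}]
\item The de Rham complex is a natural deformation retract of $\Psi_\bullet(M)$. In particular, sector cohomology is de Rham cohomology.
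\item The maps $u_*$, for $u:n\to n'$, form a basis of the space of linear operations $\Psi_n(M)\to\Psi_{n'}(M)$ that are natural with respect to all smooth maps.
\end{enumerate}
\end{theorem}

Part (ii) is the analogue for sector forms of Palais's classification of natural operations on differential forms \cite{palais}.

\begin{theorem}\label{D}
Let $A$ be an algebra over a ring $k$.
\begin{enumerate}[{\rm(i)}]
\item If $A$ is a $\Q$-algebra, then $\theta$ is a homotopy equivalence.
\item Suppose that $\Omega^1_{A/k}\otimes_A\kappa\neq0$ for some residue field $\kappa$ of $A$ of characteristic $p>0$. Then for every $i\geqslant1$ there is a class in $H^{2i(p-1)+1}\Psi_\bullet(A)$ that does not come from $H^*_\dR(A/k)$.
\item Suppose that $\Omega^1_{A/k}$ is finitely generated, as it is when $A$ has finite type. Then the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $\theta$ is a quasi-isomorphism;
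\item $H^n\Psi_\bullet(A)=0$ for all large $n$;
\item $\Omega^1_{A/k}$ is a $\Q$-vector space.
\end{enumerate}
\end{enumerate}
\end{theorem}

For a based space $Z$, let $QZ$ be the free infinite loop space on $Z$, whose homotopy groups are the stable homotopy groups of $Z$. Let $Y$ be the universal cover of $QS^1$. Thus $\pi_j(Y)$ is the stable stem $\pi^s_{j-1}$ for $j\geqslant2$.

\begin{theorem}\label{E}
For each $m$ there is a complex $L$ of finitely generated free abelian groups, with $H^*(L)\cong H^*(Y^m;\Z)$, that has the following property. For every ring $k$ and every \'etale $k[x_1,\dots,x_m]$-algebra $A$, there is an isomorphism of complexes
\[ \Psi_\bullet(A)\cong\Omega^\bullet_{A/k}\otimes_\Z L, \]
under which $\theta$ is the inclusion of the direct summand given by $L_0=\Z$. Consequently, as abelian groups,
\[ H^n\Psi_\bullet(A)\cong\bigoplus_{i+j=n}H^j\bigl(Y^m;\,H^i_\dR(A/k)\bigr). \]
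\end{theorem}

Consequences for smooth algebras without global coordinates are given in \ref{cor:smooth}.

\begin{example}
A sector $2$-form on $k[x]$ has the shape $\omega=g\,d_1x\,d_2x+h\,d_{12}x$ with $g,h\in k[x]$. The calculation made for the real line in \cite[\S3]{CL} is valid over any ring, and gives
\[ \partial\omega=g'\,d_1x\,d_2x\,d_3x+h'\,(d_3x\,d_{12}x+d_1x\,d_{23}x)+(2g-h')\,d_2x\,d_{13}x+h\,d_{123}x. \]
For $k=\Z$ the form $d_2x\,d_{13}x$ is not exact, but twice it is. It defines a class of order $2$ in degree $3$, although the line has no nonzero K\"ahler $3$-forms. In \ref{E} this class comes from $\pi_2(Y)=\Z/2$, which is generated by the Hopf map.

For $k=\F_2$ all $1$-forms are closed, so $H^2\Psi_\bullet=\F_2[x^2]\,d_1x\,d_2x$. This is consistent with \ref{B}, because in characteristic $2$ the form $d_1x\,d_2x$ is singular without being a K\"ahler form. A related enlargement of the de Rham complex in characteristic $2$ appears in \cite{KKC}.
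\end{example}

\section{Realizing symmetric cosimplicial objects by sector forms}\label{sec:real}

We use the familiar tangent structure given by dual numbers on functors of rigs \cite{CC,leung}. The new ingredient is the index category, which is chosen so that the naturality of a sector form reduces to the Yoneda lemma on $\finCard$.

\subsection{The tangent category}

\begin{definition}
The objects of $\J$ are the pairs $(A,S)$ of a finitely generated rig and a finite cardinal. A morphism $(A,S)\to(A',S')$ is a triple $(\phi,f,a)$ consisting of a homomorphism $\phi:A\to A'$, a map $f:S\to S'$ and an element $a\in(A')^{S'}$. Composition is given by
\[ (\phi,f,a)\s(\phi',f',a')=\bigl(\phi\s\phi',\;f\s f',\;a'\cdot f'_!\phi'(a)\bigr), \]
where the product is taken componentwise.

Let $\X$ be the full subcategory of $[\J,\set]$ on the functors $X$ such that, for each $S$, the functor $A\mapsto X(A,S)$ is isomorphic to $A\mapsto A\otimes V$ for some commutative monoid $V$. Here $\phi$ acts through $(\phi,1,1)$, and tensor products are over $\N$.
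\end{definition}

Composition is associative because $f_!$ is multiplicative, is functorial in $f$, and commutes with homomorphisms. The category $\X$ is closed under finite products.

For a rig $W$ that is free of finite rank over $\N$, put $T^WX(A,S)=X(A\otimes W,S)$, with $(\phi,f,a)$ acting through $(\phi\otimes W,f,a\otimes1)$. This is an endofunctor of $\X$. A homomorphism $\psi:W\to W'$ induces a natural transformation $T^W\to T^{W'}$ through the morphisms $(A\otimes\psi,1,1)$.

Put $T=T^{W_1}$. Define the projection by $\epsilon\mapsto0$, the zero by $\N\to W_1$, the lift by $\epsilon\mapsto\epsilon_1\epsilon_2$, and the flip by exchanging $\epsilon_1$ and $\epsilon_2$. Define addition by the homomorphism $\N[\epsilon',\epsilon'']/(\epsilon',\epsilon'')^2\to W_1$ that sends both generators to $\epsilon$.

\begin{proposition}
These data make $\X$ a Cartesian tangent category.
\end{proposition}

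\begin{proof}
It suffices to check the equations and pullbacks at each $(A,S)$. There $X$ is a commutative monoid $U=A\otimes V$, and $T^WX$ is $U\otimes W$, naturally in $W$. So the data are the usual ones on $U\oplus U\epsilon$, and the equations hold because they hold among the rig homomorphisms. The $n$th fibre power of the projection is $T^WX$ for $W=\N[\epsilon_1,\dots,\epsilon_n]/(\epsilon_i\epsilon_j)_{i,j}$. The tangent of the projection sends $u+u_1\epsilon_1+u_2\epsilon_2+u_{12}\epsilon_1\epsilon_2$ to $u+u_1\epsilon_1$. The preimage of the zero section is therefore freely parametrized by $(u,u_2,u_{12})$, which is the universality of the lift. Finally, $T$ is given by precomposition, so it preserves all of these pointwise limits and also finite products.
\end{proof}

\subsection{The object and its coefficients}

Define objects $M$ and $E_C$ of $\X$ by
\begin{align*}
M(A,S)&=A^S,& M(\phi,f,a)(x)&=a\cdot f_!\phi(x),\\
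E_C(A,S)&=A\otimes C_S,& E_C(\phi,f,a)(r\otimes y)&=\Bigl(\prod_ta_t\Bigr)\phi(r)\otimes f_*y.
\end{align*}
The transition maps of $E_C$ are additive, so $E_C$ is a commutative monoid in $\X$. It is a group, or is killed by $d$, if $C$ is. We have $TE_C=E_C\oplus E_C\epsilon$, and the lift $\lambda(e)=\epsilon e$ makes $E_C$ a differential object. Indeed, $\lambda$ is additive for both additions on $TE_C$, the two ways of lifting twice both give $\epsilon_1\epsilon_2e$, and $(e,e')\mapsto\epsilon e+e'$ is an isomorphism.

\begin{proof}[Proof of Theorem \ref{A}]
For fixed $S$, the functor $T^nM(-,S)$ is represented by the polynomial rig on the $d_Bx_s$, for $B\subseteq n$ and $s\in S$. Hence a family of maps $T^nM(A,S)\to E_C(A,S)$ that is natural for the morphisms $(\phi,1,1)$ is the same as a family of polynomials $\omega_S$ in these variables, with coefficients in $C_S$. Every morphism of $\J$ is a composite $(\phi,1,1)\s(1,f,1)\s(1,1,a)$, so two naturality conditions remain.

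Naturality for $(1,1,a)$ says that replacing each $d_Bx_s$ by $a_s\,d_Bx_s$ multiplies $\omega_S$ by $\prod a_s$. Take the $a_s$ to be indeterminates and compare coefficients. The condition then says that every monomial of $\omega_S$ has the form $\prod_sd_{B_s}x_s$. By \ref{lem:coord}(i), the equations for a sector form say in addition that each $j\in n$ lies in exactly one $B_s$. Thus
\[ \omega_S=\sum_{g:n\to S}\mu_g(x)\otimes y_g \]
for unique elements $y_g\in C_S$.

By \ref{lem:coord}(iii), naturality for $(1,f,1)$ says that $y_{g\s f}=f_*y_g$. This holds for all $f$ and $g$ if and only if $y_g=g_*y$, where $y=y_{1_n}$. We obtain an additive bijection $C_n\to\Psi_n(M;E_C)$, natural in $C$. For $u:n\to n'$, \ref{lem:coord}(ii) gives
\[ u_*\sum_g\mu_g(x)\otimes g_*y=\sum_{h:n'\to S}\mu_h(x)\otimes h_*u_*y, \]
so the bijection is natural in $n$.
\end{proof}

\section{Alternating elements and the optimal exponents}\label{sec:alt}

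\subsection{Words}

Let $P_n(S)$ be the free abelian group on the maps $g:n\to S$, regarded as words $[g1]\cdots[gn]$. Each $P_n$ is a symmetric cosimplicial abelian group, freely generated by the word $\iota_n=[1]\cdots[n]\in P_n(n)$. Concatenation makes $P(S)=\bigoplus_nP_n(S)$ a graded ring. Let $b$ be its graded derivation with $b[s]=1$, that is, the alternating sum of the deletions of one letter. Then $bb=0$, and
\begin{equation}\label{cone}
b([s]w)=w\qquad\text{whenever }bw=0.
\end{equation}
For later use, note that \ref{lem:coord}(ii) gives, for any additive function $\gamma$ from $P_n(S)$ to the scalars,
\begin{equation}\label{dual}
\partial\sum_{g:n\to S}\gamma(g)\,\mu_g(a)=\sum_{h:n+1\to S}\gamma(bh)\,\mu_h(a).
\end{equation}

Let $N_n:P_n\to P_n$ be the signed sum over all rearrangements of the positions of a word. Each of the $n$ deletions contributes the same amount to $bN_n$, so
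\begin{equation}\label{norm}
bN_n=nN_{n-1}b.
\end{equation}
Let $R(S)\subseteq P(S)$ be the two-sided ideal generated by the elements $[s][t]+[t][s]$. Modulo $R$, rearranging a word multiplies it by the sign of the rearrangement. Hence $n!-N_n$ takes values in $R_n$.

\begin{lemma}\label{lem:h}
There are natural maps $h_n:P_n\to R_{n+1}$, with $h_{-1}=h_0=0$, such that
\[ bh_n+n\,h_{n-1}b=n!-N_n\qquad(n\geqslant0). \]
\end{lemma}

\begin{proof}
Both sides vanish for $n=0$. For $n\geqslant1$, put $w=(n!-N_n-nh_{n-1}b)\iota_n\in R_n(n)$. By \eqref{norm} and induction,
\[ bw=n\bigl((n-1)!-N_{n-1}-bh_{n-1}\bigr)b\iota_n=n(n-1)h_{n-2}bb\iota_n=0. \]
Define $h_n$ by $h_n\iota_n=[1]w$ and apply \eqref{cone}.
\end{proof}

Now let $C$ be a symmetric cosimplicial abelian group. For $y\in C_n$, extend $\langle y,g\rangle=g_*y$ additively to a natural map $\langle y,-\rangle:P_n\to C$. Then $y$ is alternating if and only if $\langle y,-\rangle$ vanishes on $R_n$. A natural map $F:P_n\to P_{n'}$ induces $F^*:C_{n'}\to C_n$, characterized by $\langle F^*y,w\rangle=\langle y,Fw\rangle$. In particular $b^*=\partial$ and $N_n^*=\sum_{\sigma\in\Sigma_n}\sgn(\sigma)\sigma_*$.

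\begin{proposition}\label{prop:retract}
If $n!$ is invertible on $C_n$ for every $n$, then $C^\alt_\bullet$ is a deformation retract of $C_\bullet$, naturally in $C$.
\end{proposition}

\begin{proof}
Put $G_n=h_n^*/n!:C_{n+1}\to C_n$. By \ref{lem:h} we have $G_n\partial+\partial G_{n-1}=1-N_n^*/n!$. So the maps $N_n^*/n!$ form a map of complexes homotopic to the identity. They are projections onto the alternating elements.
\end{proof}

\subsection{The upper bounds}

The direct use of \ref{lem:h} costs a factor $n!$ in degree $n$. We save a factor $n$ by dividing inside the torsion-free group $P_{n-1}(n)$ before passing to $C$.

\begin{theorem}\label{thm:bound}
For every symmetric cosimplicial abelian group $C$ and every $n\geqslant1$, the group $H^n(C_\bullet/C_\bullet^\alt)$ is killed by $(n-1)!$.
\end{theorem}

\begin{proof}
Let $y\in C_n$ be such that $\partial y$ is alternating. Put $z=((n-1)!-h_{n-1}b)\iota_n$. It suffices to show that
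\[ y'=\langle y,z\rangle=(n-1)!\,y-\partial h_{n-1}^*y \]
is alternating.

By \ref{lem:h} we have $bz=N_{n-1}b\iota_n$, so $n\,bz=bN_n\iota_n$. Each $\sigma_{i*}$ negates the latter element. As $P_{n-1}(n)$ is torsion-free, it also negates $bz$. Thus $w=z+\sigma_{i*}z$ satisfies $bw=0$. Moreover $w\in R_n(n)$, because $\iota_n+\sigma_{i*}\iota_n$ and the values of $h_{n-1}$ lie in $R_n$. Hence
\[ y'+\sigma_{i*}y'=\langle y,w\rangle=\langle y,b([1]w)\rangle=\langle\partial y,[1]w\rangle=0, \]
since $[1]w\in R_{n+1}(n)$.
\end{proof}

\subsection{The bounds are attained}

\begin{proposition}\label{prop:sharp}
Let $d\geqslant0$, $r\geqslant1$ and $o=\gcd(d,(r-1)!)$. There are symmetric cosimplicial $\Z/d$-modules $C'$ and $C''$ such that the cokernel of $H^r(C'^{\,\alt})\to H^r(C')$ and the kernel of $H^{r+1}(C''^{\,\alt})\to H^{r+1}(C'')$ each contain an element of order $o$.
\end{proposition}

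\begin{proof}
By \ref{thm:bound} and the long exact sequence, both groups are killed by $o$. So it suffices to find elements whose order is a multiple of $o$.

In this proof $P_n$ has coefficients in $\Z/d$. Let $\Lambda_n(S)$ be the $n$th exterior power of $P_1(S)$, and let $q:P_n\to\Lambda_n$ be the quotient map. The operator $b$ descends to $\Lambda$. All coordinates of $v_r=qb\iota_r\in\Lambda_{r-1}(r)$ in the standard basis are $\pm1$. We claim that
\begin{equation}\label{claim}
\text{if $w\in P_{r-1}(r)$ is alternating and $qw=jv_r$, then $o$ divides $j$.}
\end{equation}
Indeed, $q$ kills words with a repeated letter. The $(r-1)!$ remaining words that omit a given letter are permuted simply transitively by the stabilizer of that letter. Under this action, both their coefficients in $w$ and their images under $q$ change by the sign. Hence every coordinate of $qw$ is a multiple of $(r-1)!$ in $\Z/d$, which proves \eqref{claim}.

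Let $C'\subseteq P_{r-1}$ be the image of $b$. Since $\partial\iota_r=b\iota_{r+1}$, the element $b\iota_r\in C'_r$ is a cocycle. Suppose that $j\,b\iota_r=w+\partial w'$, with $w$ alternating and $w'\in C'_{r-1}$. Then $qw'\in b\Lambda_r(r-1)=0$. So $qw=jv_r$, and $o$ divides $j$.

Let $C''$ be the image of $(q,b):P_r\to\Lambda_r\oplus P_{r-1}$, and let $y=(q\iota_r,b\iota_r)$. The coboundary $\partial y=(v_{r+1},0)$ is alternating, so it represents an element of the kernel. Suppose that $j\,\partial y=\partial y'$, where $y'=(qz,bz)$ is alternating. The module $\Lambda_r(r)$ is free on $q\iota_r$, so comparing first components gives $qz=j\,q\iota_r$. Thus $bz$ is alternating and $qbz=jv_r$. Again $o$ divides $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The complex $\Psi_\bullet/\Omega_\bullet$ vanishes in degrees $0$ and $1$. The kernel of $\chi^n$ is a quotient of its $(n-1)$st cohomology, and the cokernel is a subgroup of its $n$th cohomology. So (i) follows from \ref{thm:bound}. For (ii), apply \ref{A} to the direct sum over all $r$ of the modules in \ref{prop:sharp}.
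\end{proof}

\section{Relationship to de Rham cohomology for manifolds}\label{sec:mf}

\begin{proof}[Proof of Theorem \ref{C}]
(i) The groups $\Psi_n(M)$ are real vector spaces, so \ref{prop:retract} applies. By \ref{thm:CL} the retract is the de Rham complex.

(ii) Let $I_n(S)\subseteq\Psi_n(\R^S)$ consist of the forms whose pullback along $x\mapsto a\cdot x$ is $\prod a_s$ times the form, for all $a\in\R^S$. Applying $\prod_s\partial/\partial a_s$ at $a=0$ shows that such a form is a linear combination of monomials $\prod_sd_{B_s}x_s$. By \ref{lem:coord}(i), the $\mu_g(x)$ therefore form a basis of $I_n(S)$, and we identify $I_n(S)$ with the dual of $P_n(S)\otimes\R$. By \ref{lem:coord}(iii), pullback along the smooth map $f_!:\R^S\to\R^{S'}$ is the transpose of $f_*$.

A natural linear operation $\Theta$ maps $I_n(S)$ to $I_{n'}(S)$ and commutes with these pullbacks. Its transposes form a natural map $P_{n'}\otimes\R\to P_n\otimes\R$. By the Yoneda lemma and \ref{lem:coord}(ii), there are unique scalars $c_u$ such that $\Theta'=\Theta-\sum_uc_uu_*$ vanishes on every $I_n(S)$. Each form $\mu_g(a)$ on a manifold is the pullback of $\mu_g(x)$ along $a$, so it is killed by $\Theta'$. By \ref{lem:coord}(i), $\Theta'$ vanishes on charts. It commutes with restriction to open sets, so it is zero.
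\end{proof}

\section{Relationship to de Rham cohomology for algebras}\label{sec:alg}

\subsection{K\"ahler forms}\label{sec:kahler}

For $\omega\in\Psi_n(A)$, let $\omega^{(j)}$ be obtained by replacing each $d_B$ with $d_{\delta_j(B)}$. For $a\in A$ define an $A$-linear operator
\[ e_a:\Psi_n(A)\to\Psi_{n+1}(A),\qquad e_a\omega=\sum_{j=1}^{n+1}(-1)^{j-1}d_ja\cdot\omega^{(j)}. \]
By \ref{lem:coord}(ii),
\begin{equation}\label{product}
\partial(a\omega)=e_a\omega+a\,\partial\omega.
\end{equation}
Since $\partial\partial=0$, it follows that $\partial e_a=-e_a\partial$. Applying $\partial$ to the equation $e_a(a'\omega)=a'e_a\omega$ then gives $e_ae_{a'}=-e_{a'}e_a$. Expanding the determinant shows that $\theta(a_0\,da_1\cdots da_n)=a_0\,e_{a_1}\cdots e_{a_n}1$. Hence $\theta$ is a map of complexes.

For the relation between K\"ahler forms and singular forms, see also \cite{blohmann}. We prove the version that we need.

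\begin{proposition}\label{prop:kahler}
Suppose that $n!$ is invertible on $\Omega^n_{A/k}$ and on $\Psi_n(A)$ for every $n$. Then $\theta$ is an isomorphism onto $\Psi_\bullet(A)^\alt$, and is a homotopy equivalence into $\Psi_\bullet(A)$.
\end{proposition}

\begin{proof}
Let $A^+$ be the even part of the exterior $A$-algebra on $\Omega^1_{A/k}\oplus A\tau_1\oplus\dots\oplus A\tau_n$. It is a commutative ring. Since $(\sum\epsilon_i\tau_i)^2=0$, the formula $a\mapsto a+\sum_i\epsilon_i\tau_i\,da$ defines a homomorphism $A\to A^+\otimes W_n$, that is, an $A^+$-point of $T^n\Spec A$.

At this point $d_ia$ takes the value $\tau_i\,da$, and $d_Ba$ vanishes for $|B|\geqslant2$. Evaluate there and remove the common factor $\pm\tau_1\cdots\tau_n$. This gives a map $\rho:\Psi_n(A)\to\Omega^n_{A/k}$ that sends $a_0\,d_1a_1\cdots d_na_n$ to $a_0\,da_1\cdots da_n$ and kills monomials with some $|B|\geqslant2$. The latter monomials are fixed by a transposition, so $N_n^*$ kills them too. Therefore $\rho\theta=n!$ and $\theta\rho=N_n^*$. This proves the first claim, and \ref{prop:retract} gives the second.
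\end{proof}

\begin{lemma}\label{lem:filt}
For $n\geqslant1$, the $A$-module $\Psi_n(A)$ has a filtration $\Psi_n(A)=F^1\supseteq\dots\supseteq F^{n+1}=0$ in which $F^r/F^{r+1}$ is a quotient of a direct sum of copies of $(\Omega^1_{A/k})^{\otimes r}$, one for each partition of $n$ into $r$ blocks.
\end{lemma}

\begin{proof}
Let $F^r$ be spanned over $A$ by the monomials with at least $r$ factors $d_Ba$, $B\neq\emptyset$. By \eqref{leibniz}, the class of $d_{B_1}a_1\cdots d_{B_r}a_r$ modulo $F^{r+1}$ is a derivation in each $a_i$.
\end{proof}

\subsection{Classes detected by a tangent vector}

The \textbf{weight} of a monomial in the $d_Bx$ is its number of factors, counting $d_\emptyset x=x$. The differential of $\Psi_\bullet(k[x])$ preserves weight.

\begin{proposition}\label{prop:detect}
Let $p$ be a prime, let $i\geqslant1$, and put $n=2i(p-1)$. There is a closed form $\omega\in\Psi_{n+1}(\Z[x])$ of weight $p$ with the following property. For every field $\kappa$ of characteristic $p$, the image of $\omega$ in the sector forms of the $\kappa$-algebra $D=\kappa[x]/(x^2)$ is not exact.
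\end{proposition}

\begin{proof}
We construct $\omega$ together with a linear functional that detects it.

\emph{A chain.} Let $U\subseteq P_1(p)$ be the kernel of $b$, and choose a basis $u_1,\dots,u_{p-1}$ of $U$. In the ring $P(p)$ put
\[ \Delta=\sum_{\sigma\in\Sigma_{p-1}}\sgn(\sigma)\,u_{\sigma1}\cdots u_{\sigma(p-1)},\qquad z=([1]+\dots+[p])\,\Delta^{2i}\in P_{n+1}(p). \]
A permutation of the $p$ letters multiplies $\Delta$ by its determinant on $U$, which is $\pm1$. So $z$ is $\Sigma_p$-invariant. We also have
\begin{equation}\label{zprops}
bz=p\,\Delta^{2i},\qquad f_*z=0\quad\text{for every }f:p\to p-1.
\end{equation}
The first equation holds because $bU=0$. The second holds because $f_*U$ has rank at most $p-2$, so that $f_*\Delta=0$.

\emph{A cocycle.} Define $\beta:P_{n+1}(p)\to U^{\otimes n}$ by
\[ \beta([s_0]\cdots[s_n])=([s_1]-[s_0])\otimes\dots\otimes([s_n]-[s_{n-1}]). \]
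This is the standard cup power of the tautological $1$-cocycle, and $\beta b=0$ because the alternating sum telescopes. For $v_1,\dots,v_n\in U$ we have $\beta([s]v_1\cdots v_n)=v_1\otimes\dots\otimes v_n$. To see this, expand $v_n$, then $v_{n-1}$, and so on, using each time that the coefficients sum to zero.

Let $\det:U^{\otimes(p-1)}\to\Z$ be the determinant in the chosen basis, and let $\gamma:P_{n+1}(p)\to\Z$ be $\beta$ followed by $\det^{\otimes2i}$. Then $\gamma$ is $\Sigma_p$-invariant, $\gamma b=0$, and
\begin{equation}\label{gz}
\gamma(z)=p\,\bigl((p-1)!\bigr)^{2i}.
\end{equation}

\emph{The form.} For $g:n+1\to p$ write $\bar\mu_g=\mu_g(x,\dots,x)$. Two of these monomials are equal exactly when the words lie in the same $\Sigma_p$-orbit, and the distinct ones form a basis of the forms of weight $p$. A $p$-cycle generates a group that acts freely on nonempty words. Hence
\[ \omega=\frac1p\sum_g\gamma(g)\,\bar\mu_g \]
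has integer coefficients. By \eqref{dual} the form $p\omega$ is closed. As $\Psi_{n+2}(\Z[x])$ is torsion-free, $\omega$ is closed.

\emph{The functional.} Define $\varphi:\Psi_{n+1}(\kappa[x])\to\kappa$ to be zero in weights other than $p$, and to send $\bar\mu_g$ to the coefficient of $g$ in $z$. This is well defined because $z$ is invariant. By \eqref{gz},
\[ \varphi(\omega)=\bigl((p-1)!\bigr)^{2i}\neq0. \]
Any $n$-form of weight $p$ can be written as $\sum\gamma'(g)\bar\mu_g$. By \eqref{dual} and \eqref{zprops}, the value of $\varphi$ on its differential is $\gamma'(bz)=0$. So $\varphi$ kills exact forms.

The map $\Psi_\bullet(\kappa[x])\to\Psi_\bullet(D)$ is surjective. Its kernel in each degree is the multilinear part of the ideal generated by the $d_B(x^2)$, and is graded by weight. In degree $n+1$ and weight $p$ it is spanned by the forms $\mu_{g'}(x^2,x,\dots,x)$ with $g':n+1\to p-1$. Let $f:p\to p-1$ be the order-preserving surjection that identifies $1$ and $2$. By \ref{lem:coord}(iii), the value of $\varphi$ on such a form is the coefficient of $g'$ in $f_*z$, which is zero by \eqref{zprops}.

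Thus $\varphi$ descends to $\Psi_{n+1}(D)$, where it kills exact forms but not $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Part (i) is a case of \ref{prop:kahler}.

(ii) The hypothesis provides a $k$-derivation $\xi:A\to\kappa$ and an element $a\in A$ with $\xi(a)=1$. The homomorphism $A\to D$, $a'\mapsto\bar a'+\xi(a')x$, lies over $k\to\kappa$. It induces a map of complexes $\Psi_\bullet(A)\to\Psi_\bullet(D)$ compatible with $\theta$.

Substituting $a$ for $x$ in the form $\omega$ of \ref{prop:detect} gives a closed form on $A$. Its image in $\Psi_\bullet(D)$ is obtained by substituting $\bar a+x$ for $x$, so it is $\omega$ plus terms of lower weight. Since $\Psi_\bullet(D)$ is graded by weight, this image is not exact. On the other hand, every K\"ahler form of the same degree maps to zero, because $\Omega^j_{D/\kappa}=0$ for $j\geqslant2$.

(iii) The complex $\Omega^\bullet_{A/k}$ is bounded, so (a) implies (b).

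Assume (b), and let $p$ be a prime number. By (ii) and Nakayama's lemma, $\Omega^1_{A/k}$ localizes to zero at every prime ideal containing $p$. Multiplication by $p$ is therefore bijective on every localization, and (c) follows.

Assume (c), and let $p$ be a prime number. By Nakayama's lemma, some element $1-pa$ annihilates $\Omega^1_{A/k}$. For $n\geqslant1$ it annihilates $\Omega^n_{A/k}$, and by \ref{lem:filt} its $n$th power annihilates $\Psi_n(A)$. So $p$ is invertible on these modules, and \ref{prop:kahler} gives (a).
\end{proof}

\begin{remark}
Finite generation cannot be dropped from (iii). Suppose that $\Omega^1_{A/k}\otimes_A\Omega^1_{A/k}=0$. By \ref{lem:filt}, $\Psi_n(A)$ is then a quotient of $\Omega^1_{A/k}$ for $n\geqslant1$, and the map $\Psi_n(A)\to\Psi_1(A)=\Omega^1_{A/k}$ is inverse to the quotient map. So all maps of positive cardinals act as the identity of $\Omega^1_{A/k}$, and $\theta$ is a quasi-isomorphism. This applies to the ring of integers of $\overline{\Q}_p$ over $\Z_p$, whose module of differentials is nonzero, divisible and torsion \cite{fontaine}.
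\end{remark}

\section{The sector cohomology of smooth algebras}\label{sec:smooth}

\subsection{Splitting off the de Rham complex}

Fix $m$. Let $K^r_n\subseteq\Psi_n(\Z[x_1,\dots,x_m])$ be the free abelian group on the monomials
\[ d_{B_1}x_{i_1}\cdots d_{B_r}x_{i_r}, \]
where $B_1,\dots,B_r$ are nonempty and partition $n$. By \ref{lem:coord}(ii), $\delta_{j*}$ acts by adjoining the new index $j$ to each block in turn. So each $K^r$ is a subcomplex. Put $K=\bigoplus_{r\geqslant0}K^r$.

The operators $e_i=e_{x_i}$ preserve $K$. They anticommute with $\partial$ and with one another. Since $K$ is torsion-free, $e_i^2=0$. Let $\Lambda$ be the exterior algebra over $\Z$ on $e_1,\dots,e_m$, with zero differential.

The next argument is a cochain version of the one, by transfer and restriction, that Dold \cite{dold} used to split the homology of symmetric groups.

\begin{lemma}\label{lem:split}
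There is a subcomplex $L\subseteq K$ such that the action map $\Lambda\otimes L\to K$ is an isomorphism of complexes.
\end{lemma}

\begin{proof}
Define $t_i:K_{n+1}\to K_n$ as follows. If a monomial has the factor $d_1x_i$, delete that factor and lower all indices of the blocks by one. Otherwise send the monomial to zero. Put $t_i=0$ on $K_0$.

In $\delta_{1*}$ of a monomial, the index $1$ is never alone in its block, so $t_i\delta_{1*}=0$. Also $t_i\delta_{(j+1)*}=\delta_{j*}t_i$ for $j\geqslant1$. Hence $t_i\partial=-\partial t_i$. Separating the first term in the definition of $e_j$ from the others gives
\begin{equation}\label{car}
t_ie_j+e_jt_i=\begin{cases}1&(i=j)\\0&(i\neq j).\end{cases}
\end{equation}

We now show, by induction on $m$, that any complex with operators $e_i$ and $t_i$ satisfying these relations splits as claimed. The map $\pi=t_1e_1$ is an idempotent map of complexes, and $1-\pi=e_1t_1$. Let $K'$ be its image. Since $\pi e_1=0$ and $e_1\pi=e_1$, its kernel is $e_1K=e_1K'$. Moreover $e_1$ is injective on $K'$, with left inverse $t_1$. Thus $K=K'\oplus e_1K'$, freely.

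For $j>1$ the operator $e_j$ commutes with $\pi$. The operators $e_j$ and $\pi t_j$ on $K'$, for $j>1$, anticommute with $\partial$ and satisfy \eqref{car}. The induction hypothesis now applies to $K'$.
\end{proof}

\subsection{The cohomology of the constant forms}

We use the stable splitting of Kahn and Snaith \cite{kahn,snaith}; see also \cite{CMT}. For a connected based CW complex $Z$, it states that $QZ$ is stably equivalent to $\bigvee_{r\geqslant1}D_rZ$, where $D_rZ=(E\Sigma_r)_+\wedge_{\Sigma_r}Z^{\wedge r}$.

\begin{lemma}\label{lem:top}
There are isomorphisms of graded abelian groups $H^*(K)\cong H^*((QS^1)^m;\Z)$ and $H^*(L)\cong H^*(Y^m;\Z)$.
\end{lemma}

\begin{proof}
For $r\geqslant1$ let $\bar P(r)$ be the quotient of $(P(r),b)$ by the words that omit some letter. Up to a shift by one, this is the ordered chain complex of an $(r-1)$-simplex relative to its boundary. So its homology is the sign representation of $\Sigma_r$, in degree $r$. The group $\Sigma_r$ acts freely on surjective words, and there are none of length less than $r$. Hence $\bar P(r)$ is a free resolution of the sign representation, shifted by $r$.

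The monomials of $K^r_n$ correspond to the $\Sigma_r$-orbits of pairs consisting of a surjection $n\to r$ and a sequence $(i_1,\dots,i_r)$. Together with \eqref{dual}, this gives an isomorphism of complexes
\[ K^r\cong\Hom\bigl(\bar P(r)\otimes_{\Sigma_r}(\Z^m)^{\otimes r},\,\Z\bigr). \]

Let $Z$ be a wedge of $m$ circles. The reduced cellular complex of $Z^{\wedge r}$ is $\sgn\otimes(\Z^m)^{\otimes r}$, in degree $r$. By the uniqueness of free resolutions, the reduced cellular complex of $D_rZ$ is homotopy equivalent to $\bar P(r)\otimes_{\Sigma_r}(\Z^m)^{\otimes r}$. We have $K^0=\Z$, and only $r\leqslant n$ contributes in degree $n$. So the stable splitting gives $H^*(K)\cong H^*(QZ;\Z)$, and shows that $QZ$ has finitely generated homology in each degree. As $QZ\simeq(QS^1)^m$, the first claim follows.

The inclusion $S^1\to QS^1$, the covering map and the loop multiplication give a map $S^1\times Y\to QS^1$ that is an isomorphism on homotopy groups. With \ref{lem:split}, this yields
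\[ \Lambda\otimes H^*(L)\cong H^*(K)\cong\Lambda\otimes H^*(Y^m;\Z). \]
Finitely generated abelian groups cancel from direct sums, so the second claim follows by induction on the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
By the unique infinitesimal lifting property of \'etale maps, $T^n\Spec A$ is the base change to $A$ of the $n$th iterated tangent bundle of affine $m$-space. Its coordinate ring is the polynomial ring over $A$ on the $d_Bx_i$, $B\neq\emptyset$. Thus $\Psi_n(A)=A\otimes_\Z K_n$. For $a\in A$ and $w\in K$, equation \eqref{product} becomes
\[ \partial(aw)=\sum_i\frac{\partial a}{\partial x_i}\,e_iw+a\,\partial w. \]
It follows that
\[ \Omega^\bullet_{A/k}\otimes_\Z L\to\Psi_\bullet(A),\qquad a\,dx_{i_1}\cdots dx_{i_r}\otimes l\mapsto a\,e_{i_1}\cdots e_{i_r}l \]
is a map of complexes, and it is bijective by \ref{lem:split}. Since $L_0=K_0=\Z$ and $\partial1=0$, the group $L_0$ is a direct summand of the complex $L$. On this summand the map is $\theta$.

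Write $H^i=H^i_\dR(A/k)$. The complex $L$ is free, so the K\"unneth formula gives
\[ H^n\Psi_\bullet(A)\cong\bigoplus_{i+j=n}\Bigl(H^i\otimes H^j(L)\;\oplus\;\Tor\bigl(H^i,H^{j+1}(L)\bigr)\Bigr). \]
By \ref{lem:top} and the universal coefficient theorem, the summand indexed by $(i,j)$ is $H^j(Y^m;H^i)$.
\end{proof}

\subsection{Smooth algebras without coordinates}

\begin{corollary}\label{cor:smooth}
Let $A$ be a smooth $k$-algebra and $p$ a prime.
\begin{enumerate}[{\rm(i)}]
\item If $(p-1)!$ is invertible in $A$, then $H^n_\dR(A/k)\to H^n\Psi_\bullet(A)$ is bijective for $n<2p-2$ and injective for $n=2p-2$. For $\F_p[x]$ over $\F_p$ it is not surjective in degree $2p-2$.
\item Suppose that $pk=0$ and that $A$ has relative dimension $m$. Let $A'$ be the base change of $A$ along the Frobenius of $k$, acting on $A$ by the relative Frobenius. Then $H^n\Psi_\bullet(A)$ is a locally free $A'$-module of rank $\dim H^n((QS^1)^m;\F_p)$.
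\end{enumerate}
\end{corollary}

\begin{proof}
The scheme $\Spec A$ has a finite cover by principal open sets with \'etale coordinates, and their intersections have such coordinates too. Also $\Psi_n(A_f)=\Psi_n(A)_f$, because $T^n\Spec A_f$ is the preimage of $\Spec A_f$.

(i) By Serre \cite{serre}, the groups $\pi^s_j$ are finite for $j>0$, and for each prime $l$ their first $l$-torsion is a group $\Z/l$ at $j=2l-3$. By his Hurewicz theorem modulo a class, for $0<j<2p-2$ the group $H_j(Y^m)$ is finite and its order has only prime factors less than $p$. Likewise the $p$-part of $H_{2p-2}(Y)$ is $\Z/p$, which by \ref{E} gives the claim about $\F_p[x]$.

By \ref{E}, on each member of the cover and each intersection, $\theta$ is injective and its cokernel has no cohomology in degrees less than $2p-2$. Each term of the cokernel is resolved by its \v Cech complex for this cover. The resulting double complex shows that the cokernel over $A$ also has no cohomology in those degrees.

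(ii) By \eqref{product}, $\partial$ is linear over $p$th powers and hence over $A'$. So cohomology commutes with localization, and we may assume that $A$ has \'etale coordinates. Then \ref{E} gives an $A'$-linear isomorphism
\[ H^*\Psi_\bullet(A)\cong H^*_\dR(A/k)\otimes_{\F_p}H^*(Y^m;\F_p). \]
The Cartier isomorphism \cite[7.2]{katz} identifies $H^i_\dR(A/k)$ with $\Omega^i_{A'/k}$, which is free of rank $\binom mi$. The claim follows from $QS^1\simeq S^1\times Y$.
\end{proof}

For de Rham cohomology the ranks in (ii) are the Betti numbers of the torus $(S^1)^m$. Passing to sector forms replaces each circle by $QS^1$.

\section{Conclusions and further questions}\label{sec:concl}

Sector forms in tangent categories are exactly the symmetric cosimplicial commutative monoids. Their cohomology differs from that of singular forms by torsion whose largest possible exponent is now known in every degree. It agrees with de Rham cohomology for manifolds and for $\Q$-algebras, and \ref{D} decides the question for every algebra of finite type. We have not computed the groups themselves in all cases, and the following points remain.
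\begin{itemize}
\item The isomorphism in \ref{E} depends on the coordinates. For a smooth scheme without global coordinates we have only its local form and \ref{cor:smooth}. A global formula would need to describe how the factor $L$ is twisted by the tangent bundle.
\item De Rham cohomology is a direct summand of sector cohomology when there are \'etale coordinates. We have not determined whether it injects for all smooth algebras in degrees above $2p-2$.
\item For singular algebras in positive characteristic, \ref{prop:detect} supplies infinitely many classes but does not compute the cohomology, even for the dual numbers.
\end{itemize}

\end{document}
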